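# Selling Several Units when Resale Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $k$ identical units to $n\ge k$ unit-demand bidders with independent, regular values. The bidders may trade afterward on terms that she does not know. Ausubel and Cramton designed the Vickrey auction with reserve pricing for multi-unit sales followed by resale, and Carroll and Segal proved that it is robustly optimal when there is one unit. We settle whether it remains so with several. For every $n\ge k\ge2$, an auction of this kind is robustly optimal if and only if all bidders have the same monopoly price. Otherwise a single deterministic mechanism earns strictly more than every such auction, under every resale procedure. For two bidders, we also derive the optimal mechanism under competitive resale, which is the worst case with one unit. With two units, no resale-proof mechanism approaches its revenue.

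## 1 Introduction

Bonds, licenses, and emission permits are sold many units at a time, and they often change hands once the auction is over. Resale matters to the seller because the revenue-maximizing auction of Myerson [12] discriminates. It favors bidders who are weak ex ante, so it sometimes serves one bidder while refusing another who values the good more. The refused bidder will try to buy from the favored one, and a bidder who foresees that opportunity will shade his bid. The seller rarely knows how such trades are conducted.

Ausubel and Cramton [2] proposed a class of multi-unit auctions for this situation. The seller chooses a quantity that is nondecreasing in every report, assigns it to the highest bidders, and charges Vickrey prices. Truthful bidding is then an equilibrium however resale is organized. Carroll and Segal [6] call these Ausubel–Cramton–Vickrey (ACV) auctions and give them a robust foundation. For a single object and under regularity assumptions, they show that an ACV auction is optimal against one particular resale procedure, in which values become public and the losers compete to buy from the winner. No mechanism can therefore guarantee more.

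These results leave open whether ACV auctions are robustly optimal in the multi-unit setting for which they were designed. We answer that question for any number of units and unit-demand bidders, with regular distributions on a common interval.

The answer depends only on the bidders' monopoly prices. If those prices coincide, then the Vickrey auction with a common reserve is robustly optimal, even when the distributions differ. Our main result is the converse. If there are at least two units and any two monopoly prices differ, then there is one mechanism that is incentive compatible under every resale procedure and earns strictly more than the best ACV auction. Thus no resale procedure, and no belief over resale procedures, makes an ACV auction optimal.

The reason is an exchange that requires a second unit. Consider a strong bidder and a weak bidder when all their rivals have low values. In the best ACV auction, the quantity jumps from one to two when the strong bidder's value crosses a threshold below his monopoly price. Fix a narrow band of the weak bidder's values under that threshold. Just above the threshold, the seller serves both bidders and loses money on the strong one. Just below it, she serves the strong bidder and refuses the weak one. She can withdraw both units in the first case and add a unit in the second. The weak bidder wins as often as before, and some unprofitable sales disappear. We show that no bidder can exploit the change, either by buying or by selling afterward.

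We then study two bidders and two units under the competitive procedure of [6], which we call Vickrey resale. When the strong bidder's distribution function is log-concave, the optimal mechanism is explicit. It quotes the weak bidder a price, and if he accepts, it lets the strong bidder buy at no more than the weak bidder's value. This offer removes any gain from waiting for resale. It does not deter a weak bidder with bargaining power from buying in order to resell, and we prove that resale-proof mechanisms earn strictly less. So the other half of the single-unit theory also fails: the revenue attainable under Vickrey resale is no longer the robust optimum.

The closest papers are [1, 2, 6]. Ausubel and Cramton [1, 2] argue that perfect resale removes the motive to misassign goods, so that their auction is optimal when the best quantity rule is monotone. Our improvement also assigns efficiently. What it gives up is monotonicity. The online appendix of [6] shows by example that ACV auctions can fail to be optimal for one object when the distributions are unrestricted. The failure here occurs for every regular profile with unequal monopoly prices. Zheng [13] and Calzolari and Pavan [5] design mechanisms for a known resale game, and Hafalir and Krishna [8] compare standard auctions in such a game. Dworczak [7] studies mechanisms that are implementable for any aftermarket with a third party. Babaioff et al. [3] give welfare guarantees for multi-unit auctions followed by resale.

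Our two-bidder solution uses multipliers on non-local incentive constraints, a method developed for resale in [6]. The deviation that we price, in which a bidder redraws his report from the part of his distribution below his value, is the one used by Bergemann, Brooks, and Morris [4]. Like Hendricks and Wiseman [9], we fix the constraints that are to bind and read the allocation off the Lagrangian. The proofs below are self-contained.

Section 2 describes the model. Section 3 treats equal monopoly prices, and Section 4 contains the main theorem. Section 5 solves the two-bidder problem under Vickrey resale, Section 6 compares revenues, and Section 7 concludes. The Appendix proves the structural lemma behind the main theorem.

## 2 Model

The seller has $k$ identical units, which are worthless to her. There are $n\ge\max\{k,2\}$ risk-neutral bidders, each of whom wants one unit. The values $\theta_i\in[0,1]$ are independent. Bidder $i$'s distribution $F_i$ has a density $f_i$ that is continuous on $[0,1]$ and positive on $(0,1)$. Write
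$$h_i(z)=\frac{1-F_i(z)}{f_i(z)},\qquad \psi_i(z)=z-h_i(z).$$
We assume that each virtual value $\psi_i$ is strictly increasing on $(0,1)$. Its zero $p_i\in(0,1)$ is bidder $i$'s *monopoly price*. Let $\underline p=\min_i p_i$ and $\bar p=\max_i p_i$.

Rank the bidders by value, breaking ties by index, and let $\operatorname{rank}_i(\theta)$ be bidder $i$'s position. Let $\theta_{(q)}$ and $\psi_{(q)}$ be the value and the virtual value of the bidder in position $q$. The $\psi_{(q)}$ need not be ordered. Put $W_q(\theta)=\theta_{(1)}+\dots+\theta_{(q)}$ and $\theta_{(n+1)}=0$.

A mechanism maps reports to payments and to a lottery over sets $S$ of at most $k$ winners. Following [6], we describe resale in reduced form. A *resale procedure* $v$ specifies each bidder's payoff $v_i(S,\theta)$, before his payment to the seller, subject to
$$v_i(S,\theta)\ge\theta_i\mathbf 1\{i\in S\},\qquad \sum_i v_i(S,\theta)\le W_{|S|}(\theta).\tag{1}$$
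That is, trade is voluntary and unsubsidized. The absence of resale is one such procedure. Another is *Vickrey resale*, in which the units are retraded at the lowest market-clearing price:
$$v_i^V(S,\theta)=\big(\theta_i-\theta_{(|S|+1)}\big)_+ +\theta_{(|S|+1)}\mathbf 1\{i\in S\}.$$
Mechanisms and procedures are measurable, and payments are integrable.

A mechanism is *$v$-feasible* if, under $v$, truthful reporting is a Bayes–Nash equilibrium that gives every type a nonnegative expected payoff. It is *resale-proof* if it is $v$-feasible for every $v$. Let $R(v)$ and $R^*$ be the suprema of expected revenue over these two classes. A resale-proof mechanism that earns $R^*$ is *robustly optimal*. In the mechanisms that we construct, a report of zero never wins and pays nothing. The results are therefore the same if a bidder who skips the auction can still take part in resale.

A *quantity rule* is a function $Q:[0,1]^n\to\{0,\dots,k\}$. The associated mechanism serves the $Q(\theta)$ highest bidders. Let $A_i(b)$ be the probability that bidder $i$ wins with report $b$. His expected payment is set to
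$$m_i(b)=bA_i(b)-\int_0^bA_i(z)\,dz.$$
Integration by parts, as in [11, 12], gives the revenue
$$\operatorname{Rev}(Q)=E\sum_{q\le Q(\theta)}\psi_{(q)}.\tag{2}$$

An *ACV auction* is the mechanism associated with a *monotone* rule, meaning one that is nondecreasing in each coordinate. Charging each winner the infimum of his winning reports yields the expected payments $m_i$. Let $R^{ACV}$ be the supremum of (2) over monotone rules. Randomizing among these rules cannot raise it.

## 3 The Optimal Mechanism when $\underline p=\bar p$

We first ask which quantity rules are resale-proof. Define
$$P_i(b,z)=\Pr\big[\operatorname{rank}_i(z,\theta_{-i})\le Q(b,\theta_{-i})\big].$$
This is the probability that type $z$ holds a unit after reporting $b$, if resale is efficient. In particular, $P_i(z,z)=A_i(z)$.

Suppose that bidder $i$ has value $t$ and reports $b$. Fix $\theta_{-i}$, let $S$ be the set of winners, and let $q=|S|$. By (1), his gross payoff is at most
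$$W_q(t,\theta_{-i})-\sum_{j\in S\setminus\{i\}}\theta_j .$$
At $t=b$ this bound equals $b\mathbf 1\{i\in S\}$, since $S$ is efficient for the reported values. It is Lipschitz in $t$, with derivative $\mathbf 1\{\operatorname{rank}_i(t,\theta_{-i})\le q\}$ almost everywhere. Taking expectations and subtracting $m_i(b)$, the deviation yields at most
$$\int_0^bA_i(z)\,dz+\int_b^tP_i(b,z)\,dz .$$
A truthful report leaves no gains from trade, so it yields exactly $\int_0^tA_i(z)\,dz\ge0$ under every procedure. Comparing the two expressions proves the following.

**Lemma 1.** *A quantity rule is resale-proof if, for all $i$, $b$, and $z$,*
$$P_i(b,z)\le A_i(z)\ \text{ when } b<z,\qquad P_i(b,z)\ge A_i(z)\ \text{ when } b>z.\tag{3}$$

The first inequality deters underreporting in order to buy later. The second deters overreporting in order to sell later. Monotone rules satisfy both, which recovers the resale-proofness of ACV auctions [2]. Hence
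$$R^{ACV}\le R^*\le R(v)\quad\text{for every }v.\tag{4}$$

Next we bound $R(v^V)$. Take any $v^V$-feasible mechanism, and let $U_i(t)$ be the equilibrium payoff of type $t$. The payoff $v_i^V(S,\theta)$ is Lipschitz and nondecreasing in $\theta_i$, and it rises one for one with $\theta_i$ once $\operatorname{rank}_i(\theta)\le|S|$. So $U_i$, a supremum of uniformly Lipschitz functions, is Lipschitz. Because a type slightly above $t$ can report $t$,
$$U_i'(t)\ge\Pr\big[\operatorname{rank}_i(\theta)\le|S|\ \big|\ \theta_i=t\big]\quad\text{for almost every }t .$$
Revenue is surplus minus the bidders' payoffs, and $E\,U_i(\theta_i)=U_i(0)+E[h_i(\theta_i)U_i'(\theta_i)]$. Revenue is therefore at most $E\sum_{q\le|S|}\psi_{(q)}$.

If all monopoly prices equal $p$, then $\psi_{(q)}$ is positive exactly when $\theta_{(q)}>p$. The bound is maximized by selling $\min\{k,\#\{i:\theta_i>p\}\}$ units, and that rule is monotone.

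**Theorem 2.** *If all bidders have the same monopoly price $p$, then the Vickrey auction with reserve $p$ is robustly optimal, and*
$$R^{ACV}=R^*=R(v^V)=E\sum_{q=1}^k\max\{\psi_{(q)},0\}.$$

## 4 Improving on ACV Auctions when $\underline p<\bar p$

Now suppose that $k\ge2$ and that the monopoly prices are not all equal. The units interact, since serving a bidder with a positive virtual value requires serving everyone ranked above him. We do not need to solve for the best monotone rule. It is enough to know how it behaves when all but two bidders have low values.

### 4.1 The best monotone rule

**Lemma 3.** *Let $k\ge2$ and $\underline p<\bar p$. After relabeling the bidders, there are a monotone rule $Q$ with $\operatorname{Rev}(Q)=R^{ACV}$ and numbers*
$$\underline p<\gamma<\rho<\bar p=p_1$$
*with the following properties.*

*(a) $Q(\theta)\le\#\{j:\theta_j>\underline p\}$ for every $\theta$.*

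*(b) Suppose that $\gamma<\theta_2<1$ and that $\theta_j\le\underline p$ for all $j\ge3$. Then $Q(\theta)=1$ if $\theta_1\le\rho$, and $Q(\theta)=2$ if $\theta_1>\rho$.*

The proof is in the Appendix. The important inequality is $\rho<p_1$. Lowering the threshold slightly from $p_1$ costs little, because bidder 1's virtual value is near zero there. It brings a first-order gain from additional sales to bidder 2.

### 4.2 An exchange of sales

Let $L$ be the event that $\theta_j\le\underline p$ for all $j\ge3$, and let $\lambda=\Pr[L]>0$. If $n=2$, then $\lambda=1$. Choose nonempty intervals
$$I=(\gamma,\gamma+\varepsilon),\qquad J=(\rho-\eta,\rho],\qquad J'=(\rho,\rho+\eta'),$$
short enough that $\gamma+\varepsilon<\rho-\eta$ and $\rho+\eta'<\bar p$, and such that
$$\Pr[\theta_1\in J]=\Pr[\theta_1\in J'],\qquad \nu:=\Pr[\theta_2\in I]\le1-F_2(\bar p).\tag{5}$$
Starting from the rule in Lemma 3, define
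$$\widetilde Q(\theta)=\begin{cases}2&\text{on }L,\text{ if }\theta_1\in J\text{ and }\theta_2\in I,\\0&\text{on }L,\text{ if }\theta_1\in J'\text{ and }\theta_2\in I,\\Q(\theta)&\text{otherwise.}\end{cases}\tag{6}$$

The first line adds a sale to bidder 2. The second removes a sale to each of bidders 1 and 2. By (5) and independence, the changes involving $\psi_2$ cancel in (2). Since $J'$ lies below $p_1$,
$$\operatorname{Rev}(\widetilde Q)-R^{ACV}=-\lambda\nu\int_{J'}\psi_1(x)f_1(x)\,dx>0.\tag{7}$$

It remains to verify (3) for $\widetilde Q$. We use tildes for the new probabilities and write $\Delta_j=\widetilde P_j-P_j$. Recall that $Q$ satisfies (3).

Property (a) also holds for $\widetilde Q$. If $z\le\underline p$, it implies that $\widetilde P_j(b,z)=0$ for all $b\le z$, and both inequalities in (3) follow. From now on let $z>\underline p$.

*Bidders $j\ge3$.* Here $\Delta_j(b,z)=0$ unless $b\le\underline p$, so $\widetilde A_j(z)=A_j(z)$. For $b\le\underline p$, the added unit matters when type $z$ ranks second. The removed units matter when he ranks first or second. Thus $\Delta_j(b,z)$ is a positive multiple of
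$$\Pr[\theta_1\in J,\ \theta_2\in I,\ \theta_2<z<\theta_1]-\Pr[\theta_1\in J',\ \theta_2\in I,\ \theta_2<z].$$
This is nonpositive by (5). Since $b<z$, condition (3) is preserved.

*Bidder 2.* Here $\Delta_2(b,z)=0$ unless $b\in I$, in which case
$$\Delta_2(b,z)=\lambda\big(\Pr[\theta_1\in J,\ \theta_1>z]-\Pr[\theta_1\in J']\big).$$
This is zero for $z\le\rho-\eta$, and in particular for $z\le b$. It is nonpositive for larger $z$. So $\widetilde A_2=A_2$, and (3) is preserved.

*Bidder 1.* Here $\Delta_1(b,z)=0$ unless $b\in J\cup J'$. For those reports,
$$\Delta_1(b,z)=\lambda\Pr[\theta_2\in I,\ \theta_2>z]\quad(b\in J),\qquad \Delta_1(b,z)=-\lambda\nu\quad(b\in J').$$
The first expression is nonnegative, and it vanishes for $z\ge b$, so it does no harm. The second lowers $P_1(b,z)$ by $\lambda\nu$ when $b\in J'$, and it lowers $A_1(z)$ by the same amount when $z\in J'$. Condition (3) can therefore be endangered only if
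$$b\le\rho\text{ and }z\in J',\qquad\text{or}\qquad z\le\rho\text{ and }b\in J'.$$
In either case, put $x=\min\{b,z\}$ and $x'=\max\{b,z\}$, so that $x\le\rho<x'$. The slack in (3) under the original rule is
$$\Pr\big[Q(x,\theta_{-1})<\operatorname{rank}_1(z,\theta_{-1})\le Q(x',\theta_{-1})\big].$$
On the event $L\cap\{\bar p<\theta_2<1\}$, type $z$ ranks second, while Lemma 3(b) gives $Q(x,\theta_{-1})=1$ and $Q(x',\theta_{-1})=2$. The slack is thus at least $\lambda(1-F_2(\bar p))\ge\lambda\nu$, which covers the change.

Lemma 1 now applies, and we have proved the main result.

**Theorem 4.** *Let $n\ge k\ge2$. If the monopoly prices are not all equal, then the following mechanism is resale-proof.*

1. ***Allocation rule:*** *The $\widetilde Q(\theta)$ highest bidders win, where $\widetilde Q$ is given by (6).*
2. ***Transfers:*** *A bidder $i$ who wins with report $b$ pays $b-\int_0^b\widetilde A_i(z)\,dz/\widetilde A_i(b)$, or zero if $\widetilde A_i(b)=0$. Losers pay nothing.*
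3. ***Revenue:*** *Under every resale procedure, expected revenue exceeds $R^{ACV}$ by the positive amount (7).*

*Together with Theorem 2, this shows that some ACV auction is robustly optimal if and only if $p_1=\dots=p_n$.*

The characterization does not depend on requiring one equilibrium to serve for all procedures. When monopoly prices are equal, even a seller who knew that resale was of the Vickrey kind could do no better than the ACV auction. When they differ, $R(v)>R^{ACV}$ for every $v$.

## 5 The Optimal Mechanism under Vickrey Resale when $n=k=2$

With one unit, the robust optimum is found by solving the seller's problem under Vickrey resale [6]. We now solve that problem with two bidders and two units. Write $x=\theta_1$ and $y=\theta_2$. Throughout this section, $p_1>p_2$ and $f_1/F_1$ is nonincreasing.

**Definition 5.** Let $r\in(p_2,p_1)$ solve
$$\psi_2(r)F_1(r)+\int_r^{p_1}\min\{0,\psi_1(x)+\psi_2(r)\}f_1(x)\,dx=0.\tag{8}$$
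Put $\kappa=\psi_2(r)>0$, let $s\in(r,p_1)$ solve $\psi_1(s)=-\kappa$, and define
$$\tau(x)=\begin{cases}r&x\le s,\\ \psi_2^{-1}(-\psi_1(x))&s\le x\le p_1,\\ p_2&x\ge p_1.\end{cases}$$

The left side of (8) is continuous and strictly increasing on $[p_2,p_1]$. It is negative at $p_2$ and positive at $p_1$, so $r$ exists and is unique. The integral is negative at the root, so $\psi_1(r)<-\kappa$ and $s$ exists as well. The function $\tau$ is continuous and nonincreasing.

Consider any $v^V$-feasible mechanism. Let $q_1$, $q_2$, and $q_{12}$ be the probabilities, as functions of the reports, that it serves bidder 1 alone, bidder 2 alone, or both. With two bidders, a winner's payoff under Vickrey resale is his own value. A loser whose rival wins can buy at the rival's value. Type $t$ of bidder 1 therefore obtains $U_1(x)+\int_x^tK(x,z)\,dz$ by reporting $x$, where
$$K(x,z)=\int_0^1\big[q_1(x,y)+q_{12}(x,y)+q_2(x,y)\mathbf 1\{y<z\}\big]f_2(y)\,dy .$$
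The envelope theorem [10] gives $U_1'(z)=K(z,z)$ almost everywhere, and the symmetric formula holds for bidder 2. Incentive compatibility then requires
$$\int_x^t\big[K(z,z)-K(x,z)\big]\,dz\ge0\qquad(x<t).\tag{9}$$

We attach multipliers only to (9). Define
$$B(z)=-\frac1{F_1(z)}\int_z^s(\psi_1(x)+\kappa)f_1(x)\,dx\qquad(r\le z\le s).$$
Then $B\ge0$, $B(s)=0$, and $B(r)=\kappa$ by (8). On this interval,
$$\ell(z):=-B'(z)=\frac{f_1(z)}{F_1(z)}\big[B(z)-\kappa-\psi_1(z)\big].$$
The bracket is positive for $z<s$ and zero at $s$. Hence $B$ is strictly decreasing, and $\ell$ is a product of nonnegative, nonincreasing functions. Extend $\ell$ by $\ell(r)$ on $[0,r]$ and by zero on $[s,1]$, and extend $B$ by $B(z)=\int_z^1\ell$.

Integrating (9) against the nonnegative measure $f_1(x)\,dx\,(-d\ell(t))$ on $\{x<t\}$ gives
$$\Lambda:=\int_0^1\ell(z)\int_0^z\big[K(z,z)-K(x,z)\big]f_1(x)\,dx\,dz\ge0 .$$
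Changing the order of integration,
$$\Lambda=E\Big[\frac{\ell(x)F_1(x)}{f_1(x)}\big(q_1+q_{12}+q_2\mathbf 1\{y<x\}\big)-(q_1+q_{12})B(x)-q_2B(\max\{x,y\})\Big].$$

Let $\phi=\psi_1+\ell F_1/f_1-B$. By construction, $\phi=-\kappa$ on $[r,s]$ and $\phi=\psi_1$ above $s$. Below $r$, the function $\phi$ is strictly increasing, so $\phi<-\kappa$ there. Writing revenue as surplus minus the bidders' payoffs, and adding and subtracting $\Lambda$, we obtain
$$\text{Revenue}=E[w(S,x,y)]-\Lambda-U_1(0)-U_2(0),\tag{10}$$
where the weights $w$ are as follows.

| $S$ | $x>y$ | $x<y$ |
|---|---|---|
| $\varnothing$ | $0$ | $0$ |
| $\{1\}$ | $\phi(x)$ | $\phi(x)+\psi_2(y)-x$ |
| $\{2\}$ | $\phi(x)-h_2(y)$ | $\psi_2(y)-B(y)$ |
| $\{1,2\}$ | $\phi(x)+\psi_2(y)$ | $\phi(x)+\psi_2(y)$ |

Revenue is at most $E[\max_Sw]$. We maximize pointwise, ignoring boundaries of measure zero. Serving only the lower-value bidder is strictly dominated, by $\{1\}$ when $x>y$ and by $\{1,2\}$ when $x<y$. Four cases remain.

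- If $x>p_1$, then $\phi(x)>0$ and $B(\max\{x,y\})=0$. Bidder 1 is served, and bidder 2 is served exactly when $y>p_2$.
- If $y<x<p_1$, then $\phi(x)<0$, so both or neither are served. For $x\ge r$, both are served exactly when $y>\tau(x)$. For $x<r$, neither is, because $\psi_2(y)<\kappa<-\phi(x)$.
- If $x<p_1$ and $y>\max\{x,r\}$, then $\psi_2(y)>\kappa>B(y)$. Also $\phi(x)+B(y)<0$, because either $\phi(x)\le-\kappa$, or else $x>s$ and $B(y)=0$. Only bidder 2 is served.
- If $x<y<r$, then $\psi_2(y)<\kappa<\min\{B(y),-\phi(x)\}$. Neither is served.

The maximizer is thus unique almost everywhere. It serves bidder 2 when $y\ge\tau(x)$, and it serves bidder 1 when $x\ge p_1$ or $x\ge y\ge\tau(x)$. Since $\tau$ is continuous and nonincreasing, bidder 1's winning reports form an interval $[\sigma(y),1]$. Charge the winners $\sigma(y)$ and $\tau(x)$, respectively.

These prices do not depend on the payer's own report, so the only deviation to check is losing and then buying from the rival. If bidder 1 loses with report $b$ while bidder 2 wins, then $b<y$ and $y\ge\tau(b)\ge\tau(y)$. A report of $y$ would have won, so $\sigma(y)$ is at most the resale price $y$. If bidder 2 loses while bidder 1 wins, then the resale price is $x\ge p_1>\tau(x)$. Neither bidder gains.

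Finally, $U_1(0)=U_2(0)=0$. For $x\le z<s$ we have $K(x,z)=\Pr[r\le y<z]$, which does not depend on $x$, so $\Lambda=0$. The mechanism attains the bound.

**Theorem 6.** *Let $n=k=2$ and $p_1>p_2$, and suppose that $f_1/F_1$ is nonincreasing. The following mechanism is optimal under Vickrey resale, and truthful reporting is an ex post equilibrium.*

1. ***Allocation rule:*** *Bidder 2 wins if and only if $y\ge\tau(x)$. Bidder 1 wins if and only if $x\ge p_1$ or $x\ge y\ge\tau(x)$.*
2. ***Transfers:*** *Each winner pays his lowest winning report. Losers pay nothing.*
3. ***Revenue:*** *$R(v^V)=E[\max_Sw(S,x,y)]$.*

### 5.1 Example: A uniform bidder and a triangular bidder

Let $F_1(x)=x$ and $F_2(y)=1-(1-y)^2$. Then $\psi_1(x)=2x-1$ and $\psi_2(y)=(3y-1)/2$, so $p_1=1/2$ and $p_2=1/3$. Equation (8) becomes $\kappa r=(s-r)^2$, with $\kappa=(3r-1)/2$ and $s=(1-\kappa)/2$. The solution is
$$r=\tfrac9{25},\qquad s=\tfrac{12}{25},\qquad\kappa=\tfrac1{25}.$$

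Without resale, the seller would post the prices $1/2$ and $1/3$. Under Vickrey resale she raises the weak bidder's price to $9/25$, and she lowers it back to $1/3$ as the strong bidder's report moves from $12/25$ to $1/2$. Whenever the weak bidder's value lies between $9/25$ and $1/2$, the strong bidder may buy at that value.

The quantity is not monotone. At $x=0.45$, the seller sells two units if $y=0.4$ but only one if $y=0.6$.

## 6 Revenue Comparisons

The example shows why the mechanism of Theorem 6 is not resale-proof. A weak bidder with value $0.4$ can report $0.6$ at no extra cost. He then holds the only unit when $x=0.45$, and with any bargaining power he resells it at a profit. The same deviation rules out every mechanism whose revenue is close enough to $R(v^V)$.

**Proposition 7.** *Under the assumptions of Theorem 6, $R^{ACV}<R^*<R(v^V)$.*

The first inequality is Theorem 4. For the second, suppose that a sequence of resale-proof mechanisms has revenues tending to $R(v^V)$. By (10), $E[\max_{S'}w(S',x,y)-w(S,x,y)]$ tends to zero. The maximizer is unique almost everywhere. Along a subsequence, the allocation probabilities therefore converge almost everywhere to those of Theorem 6.

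For a mechanism in the sequence, let $A(b)$ be bidder 2's probability of winning with report $b$, and put
$$\Gamma(b,t)=\int_0^1q_2(x,b)(x-t)_+f_1(x)\,dx .$$
Feasibility without resale implies that his expected payment is $bA(b)-\int_0^bA$, up to a constant. Now consider the procedure in which bidder 2 takes all gains from trade when he holds the only unit, and no other trade occurs. Feasibility under that procedure requires
$$\Gamma(b,t)-\Gamma(t,t)\le\int_t^b\big[A(b)-A(z)\big]\,dz\qquad(t<b).\tag{11}$$

By Fubini's theorem and dominated convergence, the limit allocation satisfies (11) for almost every pair $(t,b)$. Take $r<t<p_1<b$. In the limit $A=1$ on $[r,1]$, so the right side is zero. But $\Gamma(t,t)=0$ and $\Gamma(b,t)=\int_t^{p_1}(x-t)f_1(x)\,dx>0$. This contradiction proves the proposition.

The table collects the comparisons.

| Environment | Comparison |
|---|---|
| One unit, under the assumptions of [6] | $R^{ACV}=R^*=R(v^V)$, by [6] |
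| Equal monopoly prices | $R^{ACV}=R^*=R(v^V)$ |
| $k\ge2$, unequal monopoly prices | $R^{ACV}<R^*\le R(v)$ for every $v$ |
| The setting of Theorem 6 | $R^{ACV}<R^*<R(v^V)$ |

## 7 Concluding Remarks

A monotone quantity rule protects the seller against resale at every profile of values. She needs that protection only on average over each bidder's rivals. With one unit and the regularity of [6], the stronger requirement costs her nothing. With two or more units, it is costly whenever the bidders' monopoly prices differ.

We have determined exactly when ACV auctions are robustly optimal, but we have not found the robustly optimal mechanism when they are not. The exchange in Section 4 proves a strict improvement, and we make no claim that the improvement is large. It also relies on Bayesian incentives, so ACV auctions keep the advantage of not depending on the bidders' beliefs. Proposition 7 shows that a characterization of $R^*$ must account for deviations to sell as well as deviations to buy. Whether some other single resale procedure has $R(v)=R^*$ remains open.

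## 8 Appendix: Proving Lemma 3

Throughout, $k\ge2$ and $\underline p<\bar p$. We modify monotone rules in two ways. We raise $Q$ to at least a given quantity on an upward-closed set, or we cap it at a given quantity on a downward-closed set. Both operations preserve monotonicity, and (2) gives their effect on revenue.

### 8.1 Existence and normalization

By Helly's selection theorem in several variables, any sequence of monotone rules has a subsequence that converges almost everywhere to a monotone rule. Virtual values are integrable, so some monotone $Q$ attains $R^{ACV}$. We may take it to satisfy two further conditions:

(N1) $\min\{k,\#\{j:\theta_j>\bar p\}\}\le Q(\theta)\le\#\{j:\theta_j>\underline p\}$.

(N2) $Q$ does not change when a coordinate moves within $[0,\underline p]$ or within $(\bar p,1]$.

For (N1), truncate $Q$ at the two bounds, both of which are monotone. This adds only winners with positive virtual values and removes only winners with nonpositive ones.

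Given (N1), the contribution to (2) of bidders with values above $\bar p$ does not depend on the rule. Let $Y$ be the sum of the virtual values of the winners with values in $(\underline p,\bar p]$. Fix a bidder $j$, and let $D$ be one of the two intervals in (N2). When $\theta_j\in D$, the sum $Y$ depends on $\theta_j$ only through $Q$. Choose $d\in D$ with
$$E[Y\mid\theta_j=d]\ge E[Y\mid\theta_j\in D],$$
and replace $Q(\theta)$ by $Q(d,\theta_{-j})$ whenever $\theta_j\in D$. Revenue does not fall. Monotonicity, (N1), and any invariance already obtained are preserved. Repeating this for each $j$ and $D$ gives (N2). Part (a) of the lemma is contained in (N1).

Call bidder $i$ *strong* if $p_i=\bar p$. Relabel so that bidder 2 has the highest monopoly price among those who are not strong. We will use the following consequence:

$$\text{a bidder with value above }p_2\text{ has a negative virtual value only if he is strong and his value is below }\bar p.\tag{12}$$

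For each strong $i$, let $Q_i(x,y)\in\{0,1,2\}$ be the quantity when $\theta_i=x$, $\theta_2=y$, and all other values are at most $\underline p$. It is well defined by (N2). By monotonicity, $Q(\theta)\ge Q_i(\theta_i,\theta_2)$ at every profile. Let
$$\rho_i=\inf\{x:Q_i(x,y)=2\text{ for some }y<1\}.$$
Condition (N1) gives $\underline p\le\rho_i\le\bar p$.

### 8.2 The threshold lies below the monopoly price

We show that $\rho_i<\bar p$ for every strong $i$. Take $0<\delta<(\bar p-p_2)/2$ and $x_0\in[\bar p-\delta/2,\bar p]$. Raise $Q$ to at least two on
$$\{\theta_i>x_0,\ \theta_2>\bar p-\delta\},$$
and condition on $\theta_i=x>x_0$.

Every added winner has a value above $\bar p-\delta$. By (12), the expected loss from bidders other than $i$ is at most
$$\sum_{j\text{ strong}}\int_{\bar p-\delta}^{\bar p}|\psi_j|f_j=o(\delta).$$
The loss from bidder $i$ is at most $(-\psi_i(x))_+$.

Suppose that $Q_i(x,y)\le1$ for all $y<\bar p$. Then bidder 2 becomes a winner whenever $\theta_2\in(\bar p-\delta,\bar p-\delta/2)$ and the bidders other than $i$ and 2 have values at most $\underline p$. This brings an expected gain of at least $c\delta$, where $c>0$ does not depend on $x$, $x_0$, or $\delta$. For all small $\delta$, the conditional change in revenue at such an $x$ is therefore at least
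$$c\delta/2-(-\psi_i(x))_+ .\tag{13}$$

We apply (13) twice. First take $x_0=\bar p$. By (N2), $Q_i(x,\cdot)$ is the same for all $x>\bar p$. If it were at most one on $[0,\bar p)$, then (13) would contradict optimality. Hence there is $y_0<\bar p$ such that $Q\ge2$ whenever $\theta_i>\bar p$ and $\theta_2\ge y_0$.

Next suppose that $\rho_i=\bar p$. Fix a small $\delta<\bar p-y_0$, and then choose $x_0<\bar p$ so close to $\bar p$ that $-\psi_i(x_0)<c\delta/2$. The modification changes nothing when $\theta_i>\bar p$. For $x\in(x_0,\bar p)$, the bound (13) applies and is positive. This again contradicts optimality, so $\rho_i<\bar p$.

### 8.3 The second unit just above the threshold

We show that, for every strong $i$, we have $\rho_i>p_2$ and there is $\gamma_i<\rho_i$ such that
$$Q_i(x,y)=2\quad\text{whenever }x>\rho_i\text{ and }y>\gamma_i .\tag{14}$$

For $x>\rho_i$, let $g(x)=\inf\{y:Q_i(x,y)=2\}$. This function is nonincreasing and less than one. Put $\gamma_i=\lim_{x\downarrow\rho_i}g(x)$. Then (14) holds, and only the two inequalities remain to be proved.

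Given $\theta_i=x>\rho_i$, and given that the bidders other than $i$ and 2 have values at most $\underline p$, the second unit contributes
$$M(x)=\psi_i(x)\big[1-F_2(\max\{x,g(x)\})\big]+\int_{\min\{x,g(x)\}}^x\psi_2(y)f_2(y)\,dy$$
to (2). Cap $Q$ at one on the downward-closed set where $\theta_i\le\rho_i+\delta$ and those other values are at most $\underline p$. Since this cannot raise revenue,
$$\int_{\rho_i}^{\rho_i+\delta}M(x)f_i(x)\,dx\ge0\quad\text{for all small }\delta>0.\tag{15}$$

If $\gamma_i>\rho_i$, then $x<g(x)<1$ for $x$ just above $\rho_i$. Because $\rho_i<\bar p$, we would have $M(x)<0$ there, contrary to (15). So $\gamma_i\le\rho_i$. Dividing (15) by $\delta$ and letting $\delta\to0$ now gives
$$\psi_i(\rho_i)\big[1-F_2(\rho_i)\big]+\int_{\gamma_i}^{\rho_i}\psi_2(y)f_2(y)\,dy\ge0 .$$
The first term is negative, so the integral is positive. This forces $\gamma_i<\rho_i$ and $\rho_i>p_2$.

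### 8.4 The first unit below the threshold

Relabel so that bidder 1 is a strong bidder with the largest $\rho_i$, and put $\rho=\rho_1$. Then $p_2<\rho<\bar p$, and $\gamma_i<\rho$ for every strong $i$. Let $r_0$ be the infimum of the values of bidder 2 at which a unit is sold when all other values are at most $\underline p$. We claim that $r_0<\rho$.

Suppose not. Take $\delta>0$ small enough that $\rho-\delta$ exceeds $p_2$ and every $\gamma_i$, and raise $Q$ to at least one on $\{\theta_2>\rho-\delta\}$. This adds a sale to bidder 2 whenever $\theta_2\in(\rho-\delta,\rho)$ and all other values are at most $\underline p$. Since $\psi_2(\rho)>0$, the gain is at least $c'\delta$ for some $c'>0$ and all small $\delta$.

By (12), an added sale loses money only if the highest bidder is some strong $i$. In that case $\theta_i\le\rho$, since otherwise (14) shows that two units were already being sold. Both $\theta_i$ and $\theta_2$ then lie in $(\rho-\delta,\rho]$. This event has probability $O(\delta^2)$, and virtual values are bounded near $\rho$. For small $\delta$ the modification raises revenue, a contradiction.

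Now choose $\gamma$ with $\max\{r_0,\gamma_1,p_2\}<\gamma<\rho$, and let $\gamma<y<1$. For $x>\rho$, we have $Q_1(x,y)=2$ by (14). For $x<\rho$, we have $Q_1(x,y)\le1$ by the definition of $\rho$, and $Q_1(x,y)\ge1$ because $y>r_0$. Finally, replace $Q(\rho,\theta_{-1})$ by $\lim_{x\uparrow\rho}Q(x,\theta_{-1})$. This changes $Q$ only on a null set, preserves monotonicity and (N1), and gives $Q_1(\rho,y)=1$. Part (b) follows. ∎
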